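# Dilogarithmic invariants of 3–manifolds via stellar subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Baseilhac and Benedetti that state sums of matrix dilogarithms are invariants, up to sign and $N$th roots of unity, of links in closed 3–manifolds with a flat $PSL(2,\mathbb C)$–bundle and of cusped hyperbolic 3–manifolds. We extend the state sums to triangulations having vertices off the link. Invariance then follows from Alexander's theorem on stellar subdivisions, for closed and cusped manifolds alike. The five term identities and the tetrahedral symmetries are deduced from one recursion and one determinant.

## 1 Introduction

Kashaev [K] interpreted the cyclic quantum dilogarithm of [FK] as a $6j$–symbol and proposed to use it in state sums. Baseilhac and Benedetti [BB1, BB2] turned this proposal into a theory. For each odd $N$ they attach a *matrix dilogarithm* $\mathcal R_N$ to a decorated ideal tetrahedron, and they prove that contracting these tensors over a triangulation gives an invariant $H_N$.

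The proof in [BB2] has a semi-local part and a global part. The first establishes the five term identities, using a Heisenberg double and several summation formulas. The second is harder because the triangulations are constrained: they are branched, no edge may degenerate, and the link must pass through every vertex. To connect two such triangulations, [BB2] combines the connectedness theorem for Hamiltonian links of [BB1], Costantino's calculus of branched spines, a capping disk construction and volume rigidity.

Later approaches also rest on a special connectedness theorem. Geer, Kashaev and Turaev [GKT] quote the one of [BB1], and for ideal triangulations there is now that of Kalelkar, Schleimer and Segerman [KSS]. The auxiliary marking that [BB2] needs for general cusped manifolds was removed in [BB3] by hyperbolic Dehn filling.

The proof given here uses none of these tools. We allow vertices off the link, and compensate for each of them by changing the charge sums on the edges of one adjacent face, which we call a *flag*. A short exchange argument shows that the choice of flags does not matter. Stellar subdivisions thus become available, and Alexander's theorem applies. Independence of the branching, of the cocycle and of the marking comes out of the same argument.

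The flags and their independence are, to our knowledge, new. The following ingredients are not.

- Proving the pentagon relation by commutation and a determinant is due to Faddeev and Kashaev [FK]; see [I, MS] for recent versions. Circulant determinants were used in this context by Baxter (see [MS]).
- The form of our kernels, and the use of face operators to change the charges, follow Andersen and Kashaev [AK].
- The case $N=1$ of the five term identity and Lemma 4.1 are essentially Neumann's [N1, N2]. We include proofs, using the flattenings of Zickert [Z].
- An edge of weight $-1$ already appears in the markings of [BB2].
- Factoring stellar moves into bistellar ones is standard [TV, BW], and the exchange argument follows the pattern of Newman's diamond lemma.

### 1.1 Description of the paper

Section 2 contains the definitions and the statements. Section 3 proves the semi-local theorem. Section 4 introduces flags and shows that flattenings and charges can be forgotten. Section 5 proves the global theorem.

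We work in the PL category, with connected oriented manifolds. Besides standard PL topology and the classical identities of the Rogers dilogarithm, we use one outside result.

**Alexander's theorem** (relative form, [TV, Section 3]; see also [BF, Theorem 2.14]). *Let $P$ be a compact polyhedron which is a union of simplices of one dimension, and let $P_0$ be a subpolyhedron. Two simplicial triangulations of $P$ that coincide on $P_0$ are related by stellar subdivisions and their inverses which do not change the triangulation of $P_0$.*

## 2 Statements of the main results

Let $N=2m+1$, $\zeta=e^{2\pi i/N}$ and $q=\zeta^{m+1}$, so that $q^2=\zeta$ and $q^N=1$. The symbol $\equiv$ means equality up to a sign and an $N$th root of unity. The function $\log$ has imaginary part in $(-\pi,\pi]$, and $\delta$ is the Kronecker symbol mod $N$.

### 2.1 Matrix dilogarithms and transit invariance

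A *branching* of an oriented tetrahedron is an ordering $0,1,2,3$ of its vertices. Its sign $*=\pm1$ records whether this ordering is positive. The pairs of edges $\{01,23\}$, $\{12,03\}$, $\{02,13\}$ have *types* $0,1,2$. Placing the vertices at distinct points $z_i\in\mathbb{CP}^1$ gives the edges of type $j$ the modulus $w_j$, where
$$w_0=\frac{(z_2-z_1)(z_3-z_0)}{(z_2-z_0)(z_3-z_1)},\qquad w_{j+1}=\frac1{1-w_j}.$$
A *flattening* is a triple of integers $f_j$ such that the log-branches $\lambda_j=\log w_j+i\pi f_j$ have sum $0$. A *charge* is a triple of integers $c_j$ with sum $1$. When the vertices are reordered, each edge keeps its values of $w^*$, $*\lambda$ and $c$.

For $N=1$, put $\mathcal R_1=\exp(*R/i\pi)$, where
$$R=\mathsf L(w_0)+\tfrac{i\pi}2(f_1\log w_0-f_0\log w_1),\qquad \mathsf L(w)=\mathrm{Li}_2(w)+\tfrac12\log w\log(1-w)-\tfrac{\pi^2}6 .$$
On the cuts, $\mathsf L$ is the limit from the upper half plane.

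For $N>1$, put
$$w_j'=\exp\bigl((\log w_j+(f_j-*c_j)(N+1)\pi i)/N\bigr)=w_j\,e^{(1-N)\lambda_j/N}q^{-*c_j}.\tag{2.1}$$
Then $w_j'^N=w_j$ and $w_0'w_1'w_2'=-q^{-*}$. Set $u=w_0'$ and $v=1/w_1'$, so that $u^N+v^N=1$, and
$$g(x)=\prod_{j=1}^{N-1}(1-x\zeta^{-j})^{j/N},\qquad \varphi(n)=\frac{g(u)}{g(1)}\prod_{j=1}^n\frac{v}{1-u\zeta^j}.$$
The face $F_r$ opposite to the vertex $r$ carries a copy of $\mathbb C^N$, with index $s_r\in\mathbb Z/N$. Let $\mathcal L$ be the operator from the faces $(F_2,F_0)$ to the faces $(F_3,F_1)$ with entries
$$\delta(s_0+s_2-s_1)\,\zeta^{s_0s_3}q^{s_3^2}\,\varphi(s_2-s_3).$$
The matrix dilogarithm is
$$\mathcal R_N=\bigl(w_0'^{-c_1}w_1'^{c_0}\bigr)^m\,\mathcal L^{\pm1},\qquad\text{with exponent }*.$$
It has two *input* and two *output* faces. When tetrahedra are glued compatibly with their orientations and branchings, inputs meet outputs and the tensors are contracted.

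A *transit* is a $2\to3$ move of branched flat/charged tetrahedra which preserves, at each of the nine common edges, the orientation, the product of the $w^*$, the sum of the $*\lambda$ and the sum of the charges.

**Theorem 2.1** ([BB2, Theorem 2.1]).

1. *For $N>1$, reordering the vertices changes $\mathcal R_N$, up to $\equiv$, by invertible matrices acting on the face indices. These matrices depend only on the two branchings.*
2. *For every odd $N\ge1$, the contractions on the two sides of a transit agree up to $\equiv$.*

For $N=1$ the symmetry (1) holds only up to twelfth roots of unity, and this is the form proved in [BB2, Lemma 4.2]. It amounts to the classical formulas for $\mathsf L(1-w)$ and $\mathsf L(1/w)$, and we do not need it.

### 2.2 Invariant state sums

Let $X$ be one of the following.

- **(a)** A closed 3–manifold $W$ with a non-empty link $L$ and a representation $\rho\colon\pi_1W\to PSL(2,\mathbb C)$.
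- **(b)** A cusped hyperbolic 3–manifold $M$, with its holonomy $\rho$.
- **(c)** Such an $M$, *marked* by an edge $\ell$ of its canonical cell decomposition. We fix a parallel copy $\ell'$, so that $\ell\cup\ell'$ bounds a band.

Let $Q$ be $W$, or $M$ with one point added at each cusp. Triangulations of $Q$ may be singular. Their vertices other than the cusps are called *finite*.

A *placement* is a $\rho$–equivariant map to $\mathbb{CP}^1$ from the vertices of the lifted triangulation of the universal cover. It must send cusps to their parabolic fixed points, and separate the two ends of every edge. A placement gives moduli with $\prod w^*=1$ around each edge.

An *$\mathcal I$–triangulation* of $X$ is a branched triangulation of $Q$ with a placement, such that:

- in (a), $L$ is a subcomplex containing all vertices;
- in (b), there are no finite vertices;
- in (c), $\ell$ is an edge and $\ell'$ is a subcomplex containing all finite vertices.

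This includes the $\mathcal I$–triangulations of [BB2]. Indeed, idealizing a cocycle produces a placement, and every placement on $W$ arises in this way, by lifting it generically to an equivariant map into $PSL(2,\mathbb C)$. A geodesic triangulation has a tautological placement, which persists under transits.

Define the *weight* $h$ to be $1$ on the edges of $L$ or $\ell'$, $-1$ on $\ell$ in case (c), and $0$ elsewhere. Flattenings and charges are *global* if around every edge $e$
$$\sum *\lambda=0,\qquad \sum c=2-2h(e).$$
Each then has two cohomology classes.

- The *parity class* is the sum mod $2$ of $f$, or of $c$, over the edges passed by a closed normal path.
- The *cusp class* is the sum of $*\lambda$, or of $c$, over the corners cut off by an essential simple normal curve on a cusp torus. Corners on the left and on the right have opposite signs. In (c) the curve must avoid the band.

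A global flattening or charge is *normalized* if both classes vanish.

**Theorem 2.2** ([BB2, Theorems 2.4 and 6.6]).

1. *Every triple $(W,L,\rho)$ has $\mathcal I$–triangulations. Every $\mathcal I$–triangulation of $X$ has a normalized flattening and a normalized charge.*
2. *Let $\nu$ be the number of finite vertices. For every odd $N\geq1$, the product of $N^{-\nu}$ with the contraction of the $\mathcal R_N$ depends, up to $\equiv$, only on $X$.*
3. *In case (c) this invariant does not depend on $\ell$, and it agrees with that of case (b). For $N=1$ the link and the marking may be omitted altogether.*

The gentle and weakly-gentle manifolds of [BB2] have $\mathcal I$–triangulations of type (b) by definition, so the theorem covers them.

## 3 Five term relations and tetrahedral symmetries

The branchings in a transit come from a total order $0,\dots,4$ on the five vertices. Let $\Delta^r$ be the tetrahedron omitting $r$. The *basic* transit is $\Delta^1,\Delta^3\to\Delta^0,\Delta^2,\Delta^4$, with all signs positive. Write $a_r,b_r$ for the values of a decoration on the edges of types $0,1$ of $\Delta^r$. The conditions at the edges $01,34,12,23,04$ read
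$$a_3=a_2+a_4,\quad a_1=a_0+a_2,\quad b_3=a_0+b_4,\quad b_1=b_0+a_4,\quad b_2=b_1+b_3.\tag{3.1}$$
They imply
$$a_1\wedge b_1+a_3\wedge b_3=a_0\wedge b_1+a_2\wedge b_2+a_4\wedge b_3=a_0\wedge b_0+a_2\wedge b_2+a_4\wedge b_4 .$$
Hence any two solutions of (3.1) satisfy
$$\sum_r(-1)^r(a_rb_r'-b_ra_r')=0.\tag{3.2}$$

### 3.1 The classical case

When $w_0$ crosses a cut and the log-branches are continued, $R$ jumps by $\pm\pi^2f_0$ or $\pm\pi^2f_1$. So $R$ is analytic mod $\pi^2$, and $dR=\frac12(\lambda_1d\lambda_0-\lambda_0d\lambda_1)$.

For any transit, Theorem 2.1(2) with $N=1$ asserts that $\sum(-1)^rR(\Delta^r)\in\pi^2\mathbb Z$. The alternating sum of the log-branches vanishes at nine edges, hence also at the tenth, since $\lambda_0+\lambda_1+\lambda_2=0$. Thus $(\lambda_0,\lambda_1)$ solves (3.1). By (3.2), $\sum(-1)^rR(\Delta^r)$ stays constant mod $\pi^2$ when the five points move.

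Move them to increasing real positions. Then $(\log w_0,\log w_1)$ is real and solves (3.1), so $(f_0,f_1)$ solves it too. The terms containing $f$ cancel by (3.2), and the terms $\mathsf L(w_0)$ cancel by Abel's five term identity. ∎

### 3.2 The basic matrix dilogarithm

Let $N>1$. Put $\gamma=g(1)^N=\prod_j(1-\zeta^{-j})^j$ and $\theta=\sum_{n=0}^{N-1}n^2$. The function $\varphi$ on $\mathbb Z/N$ satisfies
$$(1-u\zeta^n)\varphi(n)=v\,\varphi(n-1),\qquad\prod_n\varphi(n)=v^{mN}/\gamma,\tag{3.3}$$
and these conditions determine it up to an $N$th root of unity. For $z^N=1$, let
$$\Psi(z)=\sum_nq^{n^2}\varphi(n)z^n,\qquad p(z)=u+q^{-1}vz.$$

**Lemma 3.1.** *We have $\Psi(z/\zeta)=p(z)\Psi(z)$ and $\prod_z\Psi(z)=1$.*

*Proof.* For $\chi(n)=q^{n^2}\varphi(n)$, the recursion becomes $\chi(n-1)=qv^{-1}(\zeta^{-n}-u)\chi(n)$. Multiplying by $z^n$ and summing gives the first claim.

By iteration, $\chi(n-k)/\chi(n)$ is a polynomial in $\zeta^{-n}$ of degree $k$, with leading coefficient $q^{k^2}v^{-k}$. Now $\prod_z\Psi(z)$ is the circulant determinant $\det(\chi(n-k))$. Column operations reduce it to
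$$\prod_n\chi(n)\cdot q^\theta v^{-mN}\cdot\det(\zeta^{-nk})=\zeta^\theta\gamma^{-1}\det(\zeta^{-nk}).$$
The Vandermonde determinant is $\prod_{r<s}\zeta^{-s}(1-\zeta^{s-r})=\zeta^{-\theta}\gamma$. ∎

Let $\bar\varphi,\bar\Psi,\bar\gamma$ be defined with $\zeta^{-1},q^{-1}$ in place of $\zeta,q$, for the same $u,v$. The lemma applies to them as well. So $\bar\Psi$ and $1/\Psi$ have the same recursion and the same product, whence $\bar\Psi\equiv1/\Psi$.

From now on we multiply the $n$th basis vector of every face space by $q^{n^2}$. This does not affect contractions. Put
$$\Upsilon|i,j\rangle=|i,i+j\rangle,\qquad A|i,j\rangle=q^{-2j-1}|i-1,j+1\rangle .$$
Since $\Upsilon A^n|i,j\rangle=q^{-2nj-n^2}|i-n,i+j\rangle$, we have $A^N=1$, $\mathcal L=\Upsilon\Psi(A)$ and $\mathcal L^{-1}\equiv\bar\Psi(A)\Upsilon^{-1}$. With $n=s_2-s_3$, the entries of $\mathcal L$ and $\mathcal L^{-1}$ are therefore
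$$K^+(s)=\delta(s_0+s_2-s_1)\zeta^{-s_0n}\varphi(n),\qquad K^-(s)\equiv\delta(s_0+s_2-s_1)\zeta^{s_0n}\bar\varphi(-n).\tag{3.4}$$

**Proposition 3.2.** *Theorem 2.1(2) holds for the basic transit.*

*Proof.* By (2.1), $(w_0',w_1')$ solves the multiplicative form of (3.1):
$$u_3=u_2u_4,\quad u_1=u_0u_2,\quad v_4=u_0v_3,\quad v_0=u_4v_1,\quad v_2=v_1v_3.\tag{3.5}$$
The charges solve (3.1), so the scalar factors on the two sides agree by (3.2). It remains to show $\mathcal L^1_{23}\mathcal L^3_{12}\equiv\mathcal L^4_{12}\mathcal L^2_{13}\mathcal L^0_{23}$, where subscripts indicate tensor factors.

Put $U=A_{12}$, $V=A_{23}$ and $Y=q^{-1}UV$. Evaluating on basis vectors, we find that:

- $\Upsilon_{23}\Upsilon_{12}=\Upsilon_{12}\Upsilon_{13}\Upsilon_{23}$;
- $V$ commutes with $\Upsilon_{12}$, and $U$ commutes with $\Upsilon_{13}\Upsilon_{23}$;
- $\Upsilon_{23}^{-1}A_{13}\Upsilon_{23}=Y$ and $UV=\zeta VU$.

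So we must compare $P=\Psi_1(V)\Psi_3(U)$ with $P'=\Psi_4(U)\Psi_2(Y)\Psi_0(V)$.

For $(B,C)=(U,V)$, $(U,Y)$ or $(Y,V)$ we have $BC=\zeta CB$. Lemma 3.1 then gives
$$C\Psi(B)=\Psi(B)p(B)C,\qquad\Psi(C)B=Bp(C)\Psi(C).$$
In particular
$$VP=P(u_3V+v_3Y),\qquad PU=(u_1U+v_1Y)P.$$
The operator $P'$ satisfies the same two relations. Indeed, using (3.5),
$$VP'=\Psi_4\Psi_2\,\bigl(u_4p_2(Y)V+v_4Y\bigr)\Psi_0=\Psi_4\Psi_2\,\bigl(u_3V+v_3Yp_0(V)\bigr)\Psi_0=P'(u_3V+v_3Y),$$
$$P'U=\Psi_4\bigl(u_0Up_2(Y)+v_0Y\bigr)\Psi_2\Psi_0=\Psi_4\bigl(u_1U+v_1p_4(U)Y\bigr)\Psi_2\Psi_0=(u_1U+v_1Y)P'.$$
Hence $P'P^{-1}$ commutes with $V$ and with $Up_1(V)$, and so with $U$. It lies in the algebra generated by $U$ and $V$, which is $M_N(\mathbb C)$, so it is a scalar. In $M_N(\mathbb C)$ each of $U,V,Y$ has the $N$th roots of unity as simple eigenvalues. Thus $\det P=\det P'=1$ by Lemma 3.1, and the scalar is an $N$th root of unity. ∎

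### 3.3 Tetrahedral symmetries

Consider the symmetric matrices
$$\mathsf T(x,y)=q^{x^2}\delta(x+y),\qquad\mathsf S(x,y)=g(1)^{-1}q^{(x-y)^2}.$$
Note that $\mathsf S^{-1}(x,y)=g(1)N^{-1}q^{-(x-y)^2}$. The next statement implies Theorem 2.1(1).

**Proposition 3.3.** *Exchanging two consecutive vertices changes $\mathcal R_N$, up to $\equiv$, by a matrix on each face containing both. The matrix is $\mathsf T^{\pm1}$ if they are the first two vertices of the face, and $\mathsf S^{\pm1}$ if they are the last two. The exponent is $+1$ on outputs and $-1$ on inputs.*

*Proof.* The exchange reverses the sign $*$, and on these faces it swaps inputs and outputs. So we may assume $*=+1$. Mark the new data with a tilde.

| exchange | $\tilde u$ | $\tilde v$ | $(\tilde c_0,\tilde c_1)$ | scalar factor multiplied by |
|---|---|---|---|---|
| $(01)$, $(23)$ | $1/u$ | $-v/(qu)$ | $(c_0,c_2)$ | $\equiv u^m$ |
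| $(12)$ | $-qu/v$ | $1/v$ | $(c_2,c_1)$ | $\equiv v^m$ |

Let $\psi$ be the function $\bar\varphi$ for $(\tilde u,\tilde v)$. In the two rows we have, respectively,
$$\psi(n)\equiv u^{-m}q^{n^2}\varphi(n),\qquad\psi(-k)\equiv v^{-m}g(1)^{-1}q^{k^2}\Psi(\zeta^{-k}).$$
Indeed, both sides of the first formula are multiplied by $q^{2n-1}v/(1-u\zeta^n)$ in passing from $n-1$ to $n$. Both sides of the second are multiplied by $v+qu\zeta^k$ in passing from $k$ to $k+1$. By (3.3) and Lemma 3.1, the products over $\mathbb Z/N$ agree up to sign provided that $q^\theta\bar\gamma=\pm\gamma$. This holds because $\bar\gamma=\pm\zeta^\theta\gamma$ and $N$ divides $3\theta$.

Substituting in (3.4) gives, for $(01)$, $(23)$ and $(12)$,
$$\tilde K^-(s_1,s_0,-s_2,-s_3)\equiv u^{-m}q^{s_3^2-s_2^2}K^+(s),$$
$$\tilde K^-(r_0,r_1,s_3,s_2)\equiv u^{-m}N^{-1}\sum_{s_0,s_1}q^{(r_1-s_1)^2-(r_0-s_0)^2}K^+(s),$$
$$\tilde K^-(-s_0,s_2,s_1,r_3)\equiv v^{-m}g(1)^{-1}q^{-s_0^2}\sum_{s_3}q^{(r_3-s_3)^2}K^+(s).$$
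For the first, use $n^2-2s_2n=s_3^2-s_2^2$. In the second, the sum over $s_0$ forces $r_1=r_0+s_3$ and leaves $q^{n^2-2r_0n}\varphi(n)$. In the third, with $k=s_1-r_3$, the total exponent of $q$ on the right is $(n-k)^2-2s_0k$. Multiplying by the scalar factors gives the claim. ∎

### 3.4 Complete five term relations

**Proof of Theorem 2.1(2) for $N>1$.** Any transit becomes the basic one after reordering its five vertices. Do this by exchanging consecutive vertices. At each step the matrices of Proposition 3.3 cancel on the interior faces, and they are the same for both sides on the boundary faces. So Proposition 3.2 suffices. ∎

A *bubble* on a face $abp$ consists of two tetrahedra $abpx$, glued along the three faces containing the new vertex $x$.

**Lemma 3.4.** *Suppose that $\sum*\lambda=0$ at the new edges $xa,xb,xp$, and that the charge sums there are $0,0,2$. Then the bubble contracts to $N\cdot\mathrm{Id}$, up to $\equiv$.*

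*Proof.* The two tetrahedra have opposite signs and equal log-branches, which settles the case $N=1$. For $N>1$ we may reorder as above so that $(a,p,b,x)=(0,1,2,3)$. Then $c_0$ and $c_1$ take opposite values on the two tetrahedra. So $u$ and $v$ are the same for both, and the two tensors are mutually inverse. Contracting $F_0$ and $F_2$ gives the identity, and contracting $F_1$ gives the factor $N$. ∎

## 4 Flags, flattenings and charges

Let $G$ be $L$ in case (a), and $\ell\cup\ell'$ in case (c). In case (b), let $G=\ell$ be an edge of the given triangulation, with weight $0$.

We now enlarge the class of triangulations. A *triangulation* will be a branched triangulation of $Q$ with a placement, in which $G$ is a subcomplex and $\ell$ is an edge. Finite vertices off $G$ are allowed and are called *free*. We require that no edge be a loop at a free vertex.

A *flag* at a free vertex $x$ is a face $xab$. It adds $1$ to $h(xa)$ and to $h(xb)$, and it subtracts $1$ from $h(ab)$. This is exactly the change of charge sums caused by the bubble of Lemma 3.4.

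Let $\Phi$ consist of one flag at each free vertex. The total weight of the edge ends at any vertex is then the Euler characteristic of its link: $2$ at a finite vertex and $0$ at a cusp.

To define the cusp class of a charge, picture each flag as a thin pillow with charges $2,2,-2$ at $xa,xb,ab$. If $a$ is a cusp, the pillow appears in its torus as a bigon with charges $2$ and $-2$. A curve crossing the bigon picks up the charge on its left. With the pillows included, the charge sums are $2$ at all edges off $G$, so the class is defined as before.

For a function $t$ on the set $E$ of edges, and a tetrahedron with positively ordered vertices $(i,j,k,l)$, put
$$\beta t(ij)=y(ijk;i)-y(ijl;i),\qquad y(ijk;i)=t_{jk}-t_{ij}-t_{ik}.\tag{4.1}$$
On a branched tetrahedron $\beta t$ equals $*\beta_j$ on the edges of type $j$, where
$$\beta_0=t_{12}+t_{03}-t_{02}-t_{13},\qquad\beta_1=t_{02}+t_{13}-t_{01}-t_{23},\qquad\beta_2=-\beta_0-\beta_1 .$$
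Sums of $\beta t$ along paths in a vertex link telescope. So its edge sums and its cusp class vanish.

We also use the local charge $c^\circ=(0,0,1)$. An edge has type $2$ exactly when its two faces are both inputs or both outputs. Hence the sum of $c^\circ$ along any closed normal path is even, and in particular so are its edge sums.

**Lemma 4.1** (after Neumann). *Every $(T,\Phi)$ has a normalized flattening and a normalized charge. They are unique up to adding $\beta t$, with $t\in\mathbb Z^E$, to $*f$ or to $c$.*

*Proof.* Let $J$ be the group of integer decorations $\xi$ with $\xi_0+\xi_1+\xi_2=0$ on each tetrahedron. Let $\beta^*\xi\in\mathbb Z^E$ be the vector of edge sums.

Suppose that $\tau\in\mathbb Z^E$ has an even sum $2\epsilon_F$ on every face $F$. Then $\frac12\beta\tau\in J$, and its value at $ij$ is $\epsilon_{ijk}+\epsilon_{ijl}+\tau_{kl}$ mod $2$. Along a closed normal path the terms $\epsilon_F$ cancel, and the edges $kl$ form a cycle homologous mod $2$ to three times the path. Therefore
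$$\text{the parity class of }\tfrac12\beta\tau\text{ is the class of the cocycle }\tau\bmod2.\tag{4.2}$$

*Uniqueness.* The difference of two normalized decorations is an element $\xi\in\ker\beta^*$ with trivial classes. Its sums along closed paths in the vertex links vanish. So $\xi(ij)=y(ijk;i)-y(ijl;i)$ for some integer function $y$ on the corners of faces. Comparing this with the formula for $(j,i,l,k)$ shows that $\tau_{ij}=-y(ijk;i)-y(ijk;j)$ depends only on the edge. Then $\tau$ has even face sums and $\xi=\frac12\beta\tau$. By (4.2), $\tau$ is a coboundary mod $2$. Adding terms $n_i+n_j$ to $\tau_{ij}$ does not change $\beta\tau$, so we can make $\tau$ even.

*Existence of flattenings.* Lift the placement equivariantly to $(\mathbb C^2\setminus0)/\pm1$. This is possible because the cusp groups are parabolic. Let $d_{ij}$ be the determinant of the two vectors on the edge $ij$, and let $t_{ij}$ be a logarithm of $\pm d_{ij}$. Since
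$$w_0=\frac{d_{12}d_{03}}{d_{02}d_{13}},\qquad w_1=\frac{d_{02}d_{13}}{d_{01}d_{23}},$$
the formula $*\lambda=\beta t$ defines a global flattening with zero cusp class. For a face $i<j<k$, put $\eta_{ijk}=e^{t_{ij}+t_{jk}+t_{ik}}/(d_{ij}d_{jk}d_{ik})=\pm1$. At the edge between the faces $F$ and $F'$ of a tetrahedron, $(-1)^f=(-1)^{c^\circ}\eta_F\eta_{F'}$. So the parity class vanishes.

*Existence of charges.* Consider the element $ij+ik-jk$ of $\mathbb Z^E$ attached to the corner $i$ of a face. Modulo $\beta^*J$ it does not change when we pass to the face $ijl$ of an adjacent tetrahedron, so it depends only on the vertex $i$. Call its class $[i]$. For each edge we have $2\,ij=[i]+[j]$ modulo $\beta^*J$. Hence $2\omega\in\beta^*J$ for every $\omega\in\mathbb Z^E$ with total $0$ at each vertex.

Write the edge sums of $c^\circ$ as $2-2h^\circ$. By Euler's formula in the vertex links, $\omega=h^\circ-h$ has total $0$ at each vertex. So some element of $c^\circ+J$ is a global charge.

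Let $\alpha$ be its parity class and $\kappa$ its cusp class; they agree mod $2$ on the cusp tori. Truncate the tetrahedra. Represent $\alpha$ by a $\{0,1\}$–valued cocycle whose restriction to the boundary is the reduction of an integral cocycle of class $\kappa$. On the universal cover this integral cocycle is a coboundary $d\mu$. For a lifted edge $e$ with truncated ends $p,p'$, put $\tau_e=\alpha_e+\mu(p)+\mu(p')$. The face sums of $\tau$ are even.

A deck transformation changes $\mu$ by a constant on each boundary component, so $\frac12\beta\tau$ descends to an element of $\ker\beta^*$. By (4.1) its cusp class is $\pm\kappa$, and we use it to cancel $\kappa$. The remaining parity class vanishes on the cusps, so it comes from $H^1(Q;\mathbb Z/2)$. We cancel it by (4.2). ∎

Let $Z(T,\Phi)$ be $N^{-\nu}$ times the contraction of the $\mathcal R_N$.

**Lemma 4.2.** *Up to $\equiv$, $Z(T,\Phi)$ does not depend on the normalized flattening and charge.*

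*Proof.* Fix $t\in\mathbb Z^E$. For a decoration $z$ with $z_0+z_1+z_2=0$, the expression $\beta_0z_1-\beta_1z_0$ is the sum of $t\,z$ over the six edges of the tetrahedron. Thus
$$\sum_\Delta *(\beta_0z_1-\beta_1z_0)=\sum_et_e\sum_{\text{around }e}*z.\tag{4.3}$$

For $N=1$, take $z_0=\log w_0$ and $z_1=\log w_1$. The sum $\sum *R$ changes by $-i\pi/2$ times (4.3). Since $e^z=(-1)^{c^\circ}w$, the inner sums lie in $2\pi i\mathbb Z$. So the change lies in $\pi^2\mathbb Z$.

Let $N>1$. A change of flattening or charge multiplies each $w_j'$ by $q^{\pm\beta_j}$. The scalar factors change by roots of unity and, for a change of charge, by $(w_0'^{-\beta_1}w_1'^{\beta_0})^{*m}$. By the multiplicative form of (4.3), the product of these last terms is $\equiv\prod_e(\prod_{\text{around }e}w'^*)^{mt_e}$. This is $\equiv1$, because $\prod w^*=1$ around each edge.

Replacing $t$ by $\pm(m+1)t$, it remains to treat the effect of $w_j'\mapsto\zeta^{\beta_j}w_j'$ on the operators $\mathcal L^{\pm1}$. By (3.3), $\varphi(n)$ becomes $\zeta^{-\beta_1n}\varphi(n+\beta_0)$, up to $\equiv$. For a face $i<j<k$, put $a=t_{jk}-t_{ik}$ and $b=t_{ij}-t_{ik}$. On the faces $F_r$ of a tetrahedron these numbers satisfy
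$$a_0+a_2=a_1,\quad a_3-a_2=b_0-b_1=\beta_0,\quad b_2-b_1=b_3,\quad a_0+b_3=-\beta_1.$$
So by (3.4), $K^+(s)$ becomes, up to $\equiv$,
$$\zeta^{b_0s_0-b_1s_1+b_2s_2-b_3s_3}\,K^+(s_0-a_0,\dots,s_3-a_3).$$
That is, $\mathcal L$ is composed with an operator depending only on the face at each output, and with the inverse operator at each input. The same then holds for $\mathcal L^{-1}$, and these operators cancel in the contraction. ∎

**Lemma 4.3.** *Up to $\equiv$, $Z(T,\Phi)$ is unchanged by the following moves, performed compatibly with branchings and placements:*

1. *a $2\leftrightarrow3$ move that destroys no flag and no edge of $G$;*
2. *a $1\leftrightarrow4$ move whose central vertex $x$ has the flag $xab$, for any edge $ab$ of the large tetrahedron.*

*In (2), if $ab$ lies in $L$ or $\ell'$, we may instead reroute $G$ along $axb$ and give $x$ no flag.*

*Proof.* Rerouting gives the same weights as the flag; in case (c) it enlarges the band by the triangle $xab$. A $4\to1$ move is a $3\to2$ move at an edge $xp$ with $p\ne a,b$, followed by the removal of a bubble. So we need only consider $3\to2$ moves and removals of bubbles.

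The flattenings constructed in Lemma 4.1 satisfy the transit conditions, by (4.1). Take a normalized charge before the move. For a $3\to2$ move, give each edge at an apex the sum of its two former charges. Since the sum at the central edge is $2$, this defines charges on the two tetrahedra and preserves all nine edge sums. A bubble contributes $2,0,0$ to the sums at $ab,ap,bp$, and its flag cancels this contribution.

In both cases the new charge is global. It is also normalized. Indeed, the contribution to either class of a path through the modified ball can be computed by pushing the path to the boundary of the ball. There it depends only on the boundary edge sums, pillows included, and these are unchanged. Now apply Theorem 2.1(2), Lemma 3.4 and Lemma 4.2. ∎

## 5 Classical and quantum dilogarithmic invariants

Whenever we create a vertex, we place it at a generic point of $\mathbb{CP}^1$ and orient all its edges towards it. Each move below either joins the newest vertex to an old tetrahedron, or removes an old vertex. So branchings and placements extend at every step.

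### 5.1 Independence of the flags

A family of flags at distinct free vertices is *ordered* if it can be listed as $x_1a_1b_1,\ x_2a_2b_2,\dots$ in such a way that each of $a_i,b_i$ is either not free or one of $x_1,\dots,x_{i-1}$. This listing is unrelated to the branching. An edge is *rooted* if neither of its ends is free; for instance, the edges of $G$ are rooted.

**Lemma 5.1.** *Let $\sigma$ be a vertex, edge or face that occurs at most once in each tetrahedron. Suppose that some rooted edge does not contain $\sigma$. Then any ordered family of flags not containing $\sigma$ extends to one, still not containing $\sigma$, with a flag at every free vertex other than $\sigma$.*

*Proof.* Extend the family as far as possible. Call a vertex *reached* if it is not free or has a flag. Call an edge *good* if it has reached ends and does not contain $\sigma$.

Let $abpp'$ be a tetrahedron in which $ab$ is good. One of the two faces at $ab$, say $abp$, does not contain $\sigma$. So $p$ is reached, by maximality. If $p'\neq\sigma$, some face at $p'$ does not contain $\sigma$, so $p'$ is reached too. In either case every face of the tetrahedron has a good edge. Hence the property of having a good edge spreads from the given rooted edge to all tetrahedra. ∎

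In particular, complete ordered families exist, and any given free vertex can be taken last.

**Lemma 5.2.** *Let $x$ be a finite vertex with no loop, lying in no flag except possibly its own. Then $Z(T,\Phi)$ is unchanged, up to $\equiv$, when $x$ is replaced by a newly created vertex $x'$ with the same link. If $x$ is free, the flag at $x'$ may be chosen arbitrarily.*

*Proof.* The link $\Sigma$ of $x$ is a triangulated sphere. It has no loops, because of the placement. Choose two distinct triangles $F',F$ of $\Sigma$ as follows.

- If $x$ is free, with flag $xab$, and the desired flag is $x'a'b'$, take $F'\supset a'b'$ and $F\supset ab$.
- If $x$ lies on $G$, with edges $xa$ and $xb$, take $F'\ni a$ and $F\ni b$.

Shell $\Sigma$, starting with $F'$ and ending with $F$. This is possible because a disk that properly contains $F$ has another triangle whose removal leaves a disk. If the disk has no chord, take any boundary triangle other than $F$. Otherwise take a boundary triangle in an innermost subdisk that is cut off by a chord and does not contain $F$.

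Create $x'$ by a $1\to4$ move in the tetrahedron $x*F'$. Give it the desired flag, or reroute $G$ from $xa$ to $xx'a$. Then let the star of $x'$ absorb the tetrahedra over the following triangles, one at a time, stopping before $F$. A triangle attached along one edge gives a $2\to3$ move. A triangle attached along two edges gives a $3\to2$ move, which removes an edge $xp$ with $p\notin F$. No flag and no edge of $G$ is destroyed.

Finally $x$ is the center of the tetrahedron $x'*F$. It carries either its old flag or the path $x'xb$ of $G$, and we remove it by a $4\to1$ move. Lemma 4.3 applies at every step. ∎

**Proposition 5.3.** *All complete ordered families $\Phi$ give the same value $Z(T)$, up to $\equiv$.*

*Proof.* We show that all completions of a given ordered family give the same value, by induction on the number of free vertices without a flag. If only one remains, apply Lemma 5.2.

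Suppose that at least two remain, and let $\phi$ and $\phi'$ be two flags that can come next. By induction, each of them determines a value.

- If they are at different vertices, we can add both, in either order. The two values are therefore equal.
- If they are at the same vertex $x$, then Lemma 5.1 with $\sigma=x$ provides a flag $\phi''$ at another vertex that can come next. Compare both $\phi$ and $\phi'$ with $\phi''$. ∎

**Corollary 5.4.** *Suppose that there are no loops at finite vertices, and that no finite vertex lies on all rooted edges. Then $Z(T)$ depends neither on the placement of the finite vertices nor on the orientations of the edges meeting them.*

*Proof.* Replace the finite vertices one after the other, in a fixed order, using Lemmas 5.1 and 5.2. The result does not depend on the initial choices. ∎

### 5.2 Stellar subdivisions

**Lemma 5.5.** *Let $\sigma$ be a tetrahedron, or a face or an edge other than $\ell$ satisfying the hypotheses of Lemma 5.1. Then the stellar subdivision of $\sigma$ preserves $Z(T)$, up to $\equiv$.*

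*Proof.* Choose flags that do not contain $\sigma$. Create the new vertex $x$ by a $1\to4$ move in a tetrahedron containing $\sigma$. If $\sigma$ is an edge of $G$, reroute it through $x$. Otherwise give $x$ a flag not containing $\sigma$, and list it last.

If $\sigma$ is a face, one $2\to3$ move completes the subdivision. If $\sigma$ is an edge, its valence $n$ is at least $2$, because of the placement. The subdivision is then completed by $n-2$ moves $2\to3$ around $\sigma$ and one $3\to2$ move. Only cells containing $\sigma$ are destroyed, so Lemma 4.3 applies. ∎

By a *derived subdivision* we mean starring all tetrahedra, then all faces, then the edges of $G$ other than $\ell$, and then the edges off $G$. Lemma 5.5 applies at each step. The required rooted edge is $\ell$ or an edge of $L$. If we are starring the only edge of $L$ in an $\mathcal I$–triangulation, any other original edge will do.

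### 5.3 Proof of Theorem 2.2

**Closed manifolds.** Take two $\mathcal I$–triangulations of $(W,L,\rho)$. Two derived subdivisions make them simplicial. After starring some edges of $L$ and applying an isotopy, they coincide on $L$. By Alexander's theorem they are joined by stellar moves fixing $L$. Give each intermediate complex a generic placement and the branching induced by an ordering of its vertices. Corollary 5.4 and Lemma 5.5 show that $Z$ is constant along the sequence.

**Cusped manifolds with $G$ fixed.** Take two triangulations with the same $G$ and the same orientation of $\ell$. After two derived subdivisions, the star of $\ell$ is a spindle $B=\ell*C$, with $C$ a polygon. It is embedded, except that its two tips may coincide, and it meets $\ell'$ only at the tips.

Starring a tetrahedron of $B$ adds a side to $C$. So we may assume that the two polygons have the same length, and likewise that $\ell'$ has the same number of edges in both triangulations. By uniqueness of regular neighbourhoods, after an isotopy the triangulations coincide on $B\cup\ell'$. Two more derived subdivisions preserve this property and make them simplicial on $\overline{Q\setminus B}$.

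Apply Alexander's theorem to this polyhedron, relative to $\partial B$, $\ell'$ and the cusps. In the intermediate triangulations of $Q$, the only possible loop is $\ell$. Distinct cusps have distinct fixed points, so generic placements exist. Branch these triangulations by a fixed ordering of the cusps, compatible with $\ell$, followed by any ordering of the finite vertices. Then conclude as in the closed case.

**Changing $G$.** Let $\ell_1$ and $\ell_2$ be oriented edges of two triangulations of type (b), or markings. Make them disjoint in $M$ by an isotopy. Take a fine triangulation of $Q$ in which disjoint spindles around them are subcomplexes, and retriangulate each spindle as a cone from one of its tips.

The result has $\ell_1$ and $\ell_2$ as its only edges between cusps. So it has a placement, and a branching with the prescribed orientations on these two edges. Its state sum of type (b) is the same whichever of them is called $G$. By the previous step, all triangulations of type (b) give the same value.

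Given a marking $\ell$, take a triangulation of type (b) having $\ell$ as an edge, and perform a $1\to4$ move with a flag on $\ell$. Regard this flag as the band. We obtain a triangulation of type (c) with the same weights and the same normalized charges. So cases (b) and (c) give the same invariant.

**The case $N=1$.** Charges do not enter $\mathcal R_1$. So Lemmas 5.2 and 5.5 hold without $G$, flags or rooted edges. The argument for closed manifolds then applies directly to $Q$, relative to the cusps, taken in a fixed order. This completes the proof of (2) and (3).

**Existence.** Normalized flattenings and charges are given by Lemma 4.1. It remains to find an $\mathcal I$–triangulation of $(W,L,\rho)$. Start with a branched triangulation without loops that contains $L$ as a subcomplex.

If there are free vertices, one of them, $x$, is adjacent to a vertex $a$ of $L$. Let $ab$ be an edge of $L$. Take a shortest chain of tetrahedra around $a$, from one containing $ab$ to one containing $ax$. Create a vertex $y$ by a $1\to4$ move in the first tetrahedron, reroute $L$ along $ayb$, and perform $2\to3$ moves along the chain. No loop appears, and at the end $ayx$ is a face. Push $L$ across this face, so that it passes through $x$.

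The number of free vertices has decreased by one. When none remains, a generic placement gives an $\mathcal I$–triangulation. ∎
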